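\documentclass{amsart}
\usepackage{amssymb}
\usepackage{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\x}{\times}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\pX}{\pi_1(\X,x)}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\kTop}{\mathsf{kTop}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\GSet}{G\mbox{-}\mathsf{Set}}
\newcommand{\GSp}{G\mbox{-}\mathsf{Sp}}
\newcommand{\heading}[1]{\vspace{0.1in}\noindent$\blacktriangleright$ #1\par\vspace{0.1in}}
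\newcommand{\step}[1]{\vspace{0.1in}\noindent{\em #1}}

\begin{document}

\title[Galois theory of topological stacks]
{Galois theory of topological stacks without local hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Galois theory of topological stacks to stacks that satisfy
no local hypothesis and no fibrancy condition. For a stack presented by a
groupoid in compactly generated weakly Hausdorff spaces, the continuous
actions of the fundamental group on totally path disconnected spaces embed
fully faithfully in the category of fibrations with unique path lifting.
The embedding is an equivalence if and only if the endpoint map on based
paths is a quotient map. Over the site of all topological spaces, we prove
the equivalence for every connected locally path connected stack.

We also find the necessary and sufficient condition for the covering
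stacks of a connected locally path connected stack to be classified by
$\pi_1$-sets. The hypotheses of Noohi's theorem turn out not to imply it.
For Polish groupoids with locally cartesian source map, the condition
holds exactly when $\pi_1$ is countable. Finally, we determine which
connected locally path connected stacks are quotients of spaces by
discrete groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:introduction}

The main theorem of Noohi's covering theory \cite[Theorem 18.19]{Noohi}
states that the covering stacks of a connected stack $\X$ are equivalent,
through the fiber functor $F_x$, to $\pX$-sets. It makes three
assumptions: $\X$ has a chart that is a local fibration, a chart that is
locally path connected, and a chart that is semilocally 1-connected. In
\cite{Slice} the third assumption is dropped, and categories of covering
stacks are studied by means of prodiscrete groups.

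The purpose of this paper is to remove all three assumptions, and to find
out exactly when a Galois correspondence exists.

\heading{What should replace covering stacks?}

The strongest statement one could hope for is that the covering stacks of
any connected stack are classified by the actions of some topological
group; compare \cite[Remark 18.22]{Noohi}. This is false already for the
Warsaw circle (Example \ref{E:warsaw}).

We therefore follow Spanier \cite{Spanier} and consider all Hurewicz
fibrations with unique path lifting over $\X$. We call them {\em lifting
stacks}. They include covering stacks and their inverse limits, and their
fibers are totally path disconnected spaces. In compactly generated
spaces, which is the setting of \cite{Noohi}, the group $\pX$ has a
natural topology, and it acts continuously on these fibers. Our main
result, Theorem \ref{T:main}, is the following.

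\begin{quote}
{\em Let $\X$ be any stack with a weakly Hausdorff chart. The fiber functor
from lifting stacks to totally path disconnected $\pX$-spaces has a fully
faithful left adjoint. It is an equivalence if and only if the endpoint
map on paths starting at $x$ is a quotient map.}
\end{quote}

The condition on the endpoint map is a form of connectedness: it says that
no proper subobject of $\X$ containing $x$ is a lifting stack. It holds for
every connected stack whose chart is first countable and locally path
connected, or is a quotient of a contractible space, whatever the space of
arrows may be. When it fails, the fiber functor does not reflect
isomorphisms, so no other group could take the place of $\pX$.

If one works with all topological spaces and ordinary products, as Spanier
does, the same method gives the equivalence for every connected locally
path connected stack, with no separation or countability assumption
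(Theorem \ref{T:top}). In that setting we do not determine the exact range
of validity.

\heading{When are covering stacks enough?}

As stated, \cite[Theorem 18.19]{Noohi} needs a correction. The classifying
stack of the $p$-adic integers satisfies its hypotheses but has no
universal cover (Example \ref{E:BG}). What is missing is a condition on the
arrows. We show that for a connected locally path connected stack the
conclusion holds if and only if certain {\em small squares}, made of two
nearby arrows and two short paths, are null-homotopic (Theorem
\ref{T:covering}). No fibrancy condition is needed. Orbifolds, graphs of
groups and complex algebraic stacks satisfy the condition.

For a groupoid of Polish spaces with locally cartesian source map, the
condition can be read off from the abstract group. It holds if $\pX$ is
countable; otherwise it fails, and $\pX$ has the cardinality of the
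continuum (Theorem \ref{T:polish}). We also extend the uniformization
theorem \cite[Theorem 18.24]{Noohi}, removing the semilocal and the
Deligne-Mumford hypotheses (Theorems \ref{T:quasi} and \ref{T:discrete}).

\heading{What was known for spaces?}

As far as we know, Theorems \ref{T:main} and \ref{T:top} are new even when
$\X$ is a space. The closest result is due to Brazas and Mitra
\cite[Theorem 1.2]{BM}. Over a path connected Hausdorff space, they classify
the maps with continuous unique path lifting and path connected total
space, up to a weak equivalence, by the subgroups of $\pi_1$ with totally
path disconnected coset space. Their classification is up to homeomorphism
among total spaces whose endpoint map is a quotient map. We take the
endpoint condition and the condition on cosets from their work. Their maps
need not be Hurewicz fibrations, and subgroups do not suffice to classify
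fibrations.

The idea of classifying generalized coverings by a topologized $\pi_1$
appears in the retracted paper \cite{Biss}, and was carried out for
semicoverings by Brazas \cite{Semi}. Fibrations with unique path lifting
are studied in \cite{CP,CHP,FG}; in particular, \cite{CHP} uses a Borel
construction for regular fibrations with profinite fibers over a base
covered by open sets that are null-homotopic in it. For spaces, the dichotomy of
Theorem \ref{T:polish} goes back to Shelah \cite{Shelah} and Pawlikowski
\cite{Paw}.

\heading{Structure of the paper}

Section \ref{S:notation} fixes conventions. In Section \ref{S:pi1} we
define the fundamental group of an arbitrary stack with a chart, and in
Section \ref{S:lifting} we describe lifting stacks as actions of the
fundamental groupoid. The main theorem is proved in Section
\ref{S:Galois}. Section \ref{S:covering} treats covering stacks, and
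Section \ref{S:uniformization} uniformization. The counterexamples are
collected in Section \ref{S:examples}.

\section{Notation and conventions}\label{S:notation}

We use two sites, both with the open cover topology: the category $\Top$
of all spaces, and the category $\kTop$ of compactly generated spaces. In
the latter, a subset is closed as soon as its preimage under every map from
a compact Hausdorff space is closed; we do not include a separation axiom.
Products, fiber products and the path space $X^I$ are formed in the site
at hand. A statement that names neither site holds over both. The
foundational results that we quote from \cite{Noohi} have the same proofs
over both.

We need the following facts about $\kTop$ \cite[\S7.9]{tD}. It is closed
under quotients, disjoint unions, and open and closed subspaces. The
product $Z\x I$ has its usual topology. A product of two quotient maps is a
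quotient map. A space is weakly Hausdorff if and only if its diagonal is
closed. Quotient maps are understood to be surjective. The next lemma is a
standard consequence.

\begin{lem}\label{L:quotient}
In $\kTop$, let $X$ be weakly Hausdorff, and let $q\colon P\to Q$ be a
quotient map of spaces over $X$. Then $P\x_XZ\to Q\x_XZ$ is a quotient map
for every $Z\to X$.
\end{lem}

\begin{proof}
It is the restriction of the quotient map $q\x\mathrm{id}_Z$ over a closed
subspace.
\end{proof}

Our terminology for stacks is that of \cite{Noohi}. Throughout, $\X$ is a
{\em pretopological} stack, that is, a stack with a representable
epimorphism $X\to\X$ from a space, called a {\em chart}. We write
$[s,t\colon R\rightrightarrows X]$ for the associated groupoid, and compose
arrows and paths from left to right. The base point $x$ comes with a lift
to $X$, also written $x$. The stack is {\em connected} if $X$ has no proper
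nonempty invariant open-closed subset, and {\em locally path connected} if
some chart is so.

An {\em $R$-space} is a space $Y\to X$ with a continuous right action
$Y\x_XR\to Y$. Its fiber over $z\in X$ is $Y_z$. Representable maps
$\Y\to\X$, with morphisms taken up to 2-isomorphism, form a category
equivalent to that of $R$-spaces: one sends $\Y$ to $Y=X\x_{\X}\Y$, and $Y$
to the quotient of $[Y\x_XR\rightrightarrows Y]$, which is representable
over $\X$ by \cite[Lemma 6.3]{Noohi}. We pass freely between $\Y$ and $Y$.
The category $\Cov_{\X}$ consists of those $\Y$ for which $Y\to X$ is a
covering map. Fibers are allowed to be empty.

A space is {\em totally path disconnected} if every path in it is constant.

\section{The fundamental group of a pretopological stack}\label{S:pi1}

In a pretopological stack, paths cannot always be glued. We use formal
concatenations instead. This is Haefliger's construction; see
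\cite[Chapter III.$\mathcal G$]{BH} and \cite[\S I.4]{Mrcun}.

A {\bf letter} is an element of $E=R\amalg X^I$, so it is an arrow or a
path. It has a source and a target in $X$. The space of {\bf words} is
$$W=\coprod_{n\geq0}\underbrace{E\x_X\cdots\x_XE}_{n},$$
where the term $n=0$ is a copy of $X$, consisting of the empty words.
Concatenation of words is continuous. So is the reversal $w\mapsto\bar w$,
which inverts each letter and reverses their order. Let $\Pi$ be the
quotient of the category $W$ by the following relations.

\begin{itemize}
\item[$\mathbf{P1.}$] Two consecutive arrows may be replaced by their
composite, and a unit arrow may be deleted.
\item[$\mathbf{P2.}$] Two consecutive paths may be replaced by their
concatenation, a constant path may be deleted, and a path may be changed
by a homotopy relative to its end points.
\item[$\mathbf{P3.}$] For every path $\rho$ in $R$, the words
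$(s\circ\rho)\,\rho(1)$ and $\rho(0)\,(t\circ\rho)$ are identified.
\end{itemize}

Then $\Pi$ is a groupoid with object set $X$. We write $[w]$ for the class
of $w$, so that $[\bar w]=[w]^{-1}$. Let $P$ be the space of words starting
at $x$, and $\Omega$ the space of words starting and ending at $x$. The
{\bf endpoint map} $e\colon P\to X$ sends a word to its target.

\begin{defn}\label{D:pi1}
The {\bf fundamental group} $G=\pX$ is $\Pi(x,x)$, with the quotient
topology from $\Omega$. The category $\GSp$ consists of the totally path
disconnected spaces $A$ with a right $G$-action for which
$A\x\Omega\to A$ is continuous, and of continuous equivariant maps. We
write $\GSet$ for the category of all right $G$-sets, with no continuity
requirement.
\end{defn}

\begin{rem}
In $\kTop$, the maps $\Omega\x\Omega\to G\x G$ and $A\x\Omega\to A\x G$ are
quotient maps. Hence $G$ is a group object, and the condition on $A$ says
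that the action is continuous. In $\Top$ the multiplication of $G$ may be
discontinuous \cite{Brazas}, which is why the definition is phrased with
$\Omega$.
\end{rem}

\begin{prop}\label{P:intrinsic}
The group $G$, its topology, and the category $\GSp$ are independent of the
chart. If $\X$ is a topological stack as in \cite[\S17]{Noohi}, then $G$ is
the fundamental group defined there.
\end{prop}

\begin{proof}
Let $f\colon I\to\X$ be a path, with chosen lifts of $f(0)$ and $f(1)$ to
$X$. Cut $I$ into closed intervals on each of which $f$ lifts to $X$. Two
lifts of a point differ by a unique arrow, so the lifted pieces and the
arrows at their ends form a word. Two lifts of a piece differ by a path in
$R$. By $\mathbf{P1}$ and $\mathbf{P3}$, the class $[f]\in\Pi$ of this word
does not depend on the lifts of the pieces, and by $\mathbf{P2}$ it does
not depend on the subdivision. It is invariant under 2-isomorphisms and
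multiplicative under subdivision. It is also invariant under homotopies
relative to the end points: cut $I\x I$ into squares that lift to $X$,
choose lifts of the vertices, and apply $\mathbf{P2}$ to each square.

A {\em family of broken loops} parameterized by a space $T$ consists of maps
$f_1,\dots,f_n\colon T\x I\to\X$, together with 2-isomorphisms joining the
end of each $f_i$ to the start of the next, and the two outer ends to the
constant map $x$. Multiplying classes gives a map $T\to G$. As $I$ is
compact, the subdivisions and lifts can be chosen simultaneously on a
neighborhood of any point of $T$. So $T\to G$ factors locally through a
continuous map to $\Omega$. Conversely, $\Omega$ is a disjoint union of
parameter spaces of such families, an arrow being regarded as a break
between two constant paths. It follows that the topology of $G$ is the
finest that makes all the maps $T\to G$ continuous, and that
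$A\x\Omega\to A$ is continuous if and only if all the maps $A\x T\to A$ are.

Now let $X'$ be a second chart, with groupoid $\Pi'$. Choose a lift to $X$
of every point of $X'$, respecting the base points. Each letter of $X'$ then
has a class in $\Pi$, and the three relations are respected, by the first
paragraph. The resulting homomorphism $\Pi'(x,x)\to\Pi(x,x)$ takes the class
of a broken loop to the class of the same broken loop. Exchanging the
charts gives its inverse. This proves the first assertion.

If $\X$ is topological, maps from finite CW complexes to $\X$ can be glued
along subcomplexes, uniquely up to a unique 2-isomorphism
\cite[Theorem 16.2]{Noohi}. So a word in $\Omega$ glues to a loop in $\X$.
The relations $\mathbf{P1}$ and $\mathbf{P3}$ change this loop by a
2-isomorphism and by constant stretches, and $\mathbf{P2}$ changes it by a
homotopy. This construction is inverse to $f\mapsto[f]$ and respects
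products.
\end{proof}

\section{Lifting stacks}\label{S:lifting}

In this section we introduce the objects to be classified. For a path
$\gamma$ and $u\in I$, let $\gamma_u$ be the path $v\mapsto\gamma(uv)$.

\begin{defn}
A map $Y\to X$ of spaces is a {\bf lifting map} if every path $\gamma$ in $X$
has a unique lift starting at any given $y\in Y_{\gamma(0)}$, and the end
point $y\cdot\gamma$ of this lift defines a continuous map
$Y\x_XX^I\to Y$.
\end{defn}

The lift is $u\mapsto y\cdot\gamma_u$, so it too depends continuously on
$(y,\gamma)$. Lifting maps are therefore the Hurewicz fibrations, in the
site at hand, with unique path lifting. Their fibers are totally path
disconnected.

Lifting maps are clearly stable under base change. They are also local on
the target. Indeed, suppose that $Y\to X$ is a lifting map over each member
of an open cover. Paths then lift uniquely, by subdivision. The sets
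$$\big\{\gamma\ \big|\ \gamma([\tfrac{i-1}{n},\tfrac in])\subseteq U_i,\
1\le i\le n\big\},$$
with $U_1,\dots,U_n$ in the cover, form an open cover of $X^I$. Over each
of them $y\cdot\gamma$ is a composite of $n$ continuous maps. In particular,
covering maps are lifting maps, and the next definition does not depend on
the chart.

\begin{defn}
A {\bf lifting stack} over $\X$ is a representable map $\Y\to\X$ for which
$Y\to X$ is a lifting map. Lifting stacks form a category $\Lift_{\X}$,
which contains $\Cov_{\X}$ as a full subcategory.
\end{defn}

By a {\bf $\Pi$-space} we mean a space $Y\to X$ with totally path
disconnected fibers and a right action of $\Pi$ such that $Y\x_XW\to Y$ is
continuous. We write $y\cdot w$ for $y\cdot[w]$.

\begin{prop}\label{P:action}
The category $\Lift_{\X}$ is equivalent to the category of $\Pi$-spaces.
\end{prop}

\begin{proof}
Let $\Y$ be a lifting stack. Arrows and paths act continuously on $Y$, hence
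so do words. The relation $\mathbf{P1}$ is respected by definition. If
$\gamma^v$, $v\in I$, is a homotopy relative to the end points, then
$v\mapsto y\cdot\gamma^v$ is a path in a fiber, so it is constant. Together
with uniqueness of lifts this gives $\mathbf{P2}$. For $\mathbf{P3}$, let
$\lambda$ be the lift of $s\circ\rho$ starting at $y$. Then
$u\mapsto\lambda(u)\cdot\rho(u)$ is the lift of $t\circ\rho$ starting at
$y\cdot\rho(0)$, and it ends at $\lambda(1)\cdot\rho(1)$. Thus $Y$ is a
$\Pi$-space.

Conversely, a $\Pi$-space is an $R$-space, and $u\mapsto y\cdot\gamma_u$ is
a lift of $\gamma$ starting at $y$. If $\lambda$ is another one, then
$u\mapsto\lambda(u)\cdot[\gamma_u]^{-1}$ is a path in $Y_{\gamma(0)}$
starting at $y$. It is constant, so $\lambda(u)=y\cdot\gamma_u$. Hence
$Y\to X$ is a lifting map, and path lifting recovers the given action.

Finally, a continuous map over $X$ between lifting maps commutes with path
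lifting, by uniqueness. So it is $R$-equivariant if and only if it is
$\Pi$-equivariant.
\end{proof}

We obtain the {\bf fiber functor}
$$F_x\colon\Lift_{\X}\to\GSp,\qquad\Y\mapsto Y_x.$$
On covering stacks of a topological stack it is the functor of
\cite[\S18.2]{Noohi}, since both actions are given by lifting paths.

For $z\in X$, let $I_z=R(z,z)$ be the inertia group, and let
$\omega_z\colon I_z\to\Pi(z,z)$ be the homomorphism $r\mapsto[r]$.

\begin{lem}\label{L:stabilizer}
Let $\Y$ be a lifting stack, let $y\in Y_z$, and let $H\subseteq\Pi(z,z)$ be
the stabilizer of $y$. Then $\pi_1(\Y,y)$ maps bijectively to $H$, and
$I_y=\omega_z^{-1}(H)$.
\end{lem}

\begin{proof}
Every word starting at $z$ lifts uniquely to a word starting at $y$ for the
groupoid $[Y\x_XR\rightrightarrows Y]$. Every relation lifts to a relation of
the same kind: for $\mathbf{P2}$ lift the homotopy, and for $\mathbf{P3}$
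use the path $(\lambda,\rho)$ from the previous proof. This gives the first
assertion. The second holds because $I_y=\{r\in I_z\mid y\cdot r=y\}$.
\end{proof}

\section{Galois theory of lifting stacks}\label{S:Galois}

\subsection{Connectedness conditions}

\begin{defn}
We say that $\X$ is {\bf path connected} if $e\colon P\to X$ is surjective.
Over $\kTop$, and with $X$ weakly Hausdorff, we say that $\X$ is
{\bf strongly path connected} if $e$ is a quotient map.
\end{defn}

Theorem \ref{T:main} will show that the second notion is the same for all
weakly Hausdorff charts.

\begin{lem}\label{L:connected}
Let $\X$ be connected.
\begin{itemize}
\item[$\mathbf{i.}$] If the path components of $X$ are open, then $\X$ is
path connected.
\item[$\mathbf{ii.}$] If $X$ is a quotient of a disjoint union of
contractible spaces, then $e$ is a quotient map. This applies when $X$ is
a CW complex, or is first countable and locally path connected.
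\end{itemize}
\end{lem}

\begin{proof}[Proof of part {\em ($\mathbf{i}$)}]
The orbits of $\Pi$ partition $X$ into invariant open sets.

\step{Proof of part} ($\mathbf{ii}$). Let $q\colon\coprod C_j\to X$ be the
quotient map. The preimage of a path component is a union of some of the
$C_j$, so ($\mathbf{i}$) applies. Choose a homotopy $h_j$ from a constant
map $z_j$ to $q|_{C_j}$, and a word $w_j$ from $x$ to $z_j$. The maps
$c\mapsto w_j\,h_j(c,-)$ factor $q$ continuously through $e$. Therefore $e$
is a quotient map.

A CW complex is a quotient of the disjoint union of its closed discs.
Suppose that $X$ is first countable and locally path connected, and let
$z\in\overline{S}\setminus S$ for a subset $S$. Take a decreasing basis
$U_n$ of path connected neighborhoods of $z$, and points $z_n\in S\cap U_n$.
Joining $z_n$ to $z_{n+1}$ in $U_n$, we get a path $\gamma$ with
$\gamma(1/n)=z_n$ and $\gamma(0)=z$. Then $\gamma^{-1}(S)$ is not closed. So
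$X$ is a quotient of a disjoint union of intervals.
\end{proof}

For example, the Hawaiian earring, the Menger curve and the suspension of
the Cantor set are strongly path connected. So is the quotient stack of any
groupoid having one of them as its space of objects.

\subsection{The Galois correspondence}

Here are the two main theorems.

\begin{thm}\label{T:main}
Let $(\X,x)$ be a pointed pretopological stack over $\kTop$ with a weakly
Hausdorff chart, and let $G=\pX$. Then $F_x\colon\Lift_{\X}\to\GSp$ has a
fully faithful left adjoint $L$. Furthermore, the following are equivalent:
\begin{itemize}
\item[$\mathbf{i.}$] $F_x$ is an equivalence of categories.
\item[$\mathbf{ii.}$] $F_x$ reflects isomorphisms.
\item[$\mathbf{iii.}$] A lifting stack $\Y\to\X$ is an equivalence whenever
all its fibers have at most one point and its fiber over $x$ is nonempty.
\item[$\mathbf{iv.}$] $\X$ is strongly path connected.
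\end{itemize}
\end{thm}

\begin{thm}\label{T:top}
Let $(\X,x)$ be a pointed connected locally path connected pretopological
stack over $\Top$. Then $F_x\colon\Lift_{\X}\to\GSp$ is an equivalence of
categories.
\end{thm}

We prove them together, taking $X$ weakly Hausdorff in the first case and
locally path connected in the second. For $A$ in $\GSp$, let $L(A)$ be the
quotient space of $A\x P$ by the equivalence relation
$$(a,w)\sim(a',w')\quad\Longleftrightarrow\quad
e(w)=e(w')\ \text{ and }\ a'=a\cdot[w\bar w'].$$
Write $\kappa\colon A\x P\to L(A)$ for the quotient map, and $a\otimes w$ for
$\kappa(a,w)$. The map $e$ induces a map $L(A)\to X$. The space $L(*)$ is
the image of $e$ with the quotient topology.

Everything rests on the fact that this quotient commutes with base change.

\begin{lem}\label{L:key}
In the situation of either theorem, the map
$$(A\x P)\x_XZ\to L(A)\x_XZ$$
is a quotient map for every $Z\to X$. In the situation of Theorem
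\ref{T:top}, $e$ is a quotient map.
\end{lem}

\begin{proof}
Over $\kTop$ this is Lemma \ref{L:quotient}. Over $\Top$ we use the usual
argument for descent along open surjections. Let
$P^{\circ}=P\x_XX^I\subseteq P$ be the subspace of words whose last letter
is a path.

We claim that $e\colon P^{\circ}\to X$ is an open surjection. It is
surjective by Lemma \ref{L:connected}.$\mathbf{i}$. Consider a neighborhood
of $w\gamma\in P^{\circ}$. By the definition of the compact-open topology,
there are a path connected open set $U$ and a $\delta>0$, with
$\gamma([1-\delta,1])\subseteq U$, such that the neighborhood contains
$w\gamma'$ whenever $\gamma'$ agrees with $\gamma$ on $[0,1-\delta]$ and
stays in $U$ afterwards. Its image thus contains $U$. This proves the
claim, and shows that $e$ is a quotient map.

Next, $\kappa\colon A\x P^{\circ}\to L(A)$ is an open surjection. It is
surjective because a constant path can be appended to any word. If
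$O\subseteq A\x P^{\circ}$ is open, then $\kappa^{-1}\kappa(O)$ is the image
of the open set
$$\big\{(a,w,w')\in(A\x P)\x_XP^{\circ}\ \big|\ (a\cdot[w\bar w'],w')\in O\big\}$$
under the projection to $A\x P$. This projection is open, being a base
extension of $e|_{P^{\circ}}$. So $\kappa(O)$ is open.

Open surjections are stable under base change. Hence the map in the
statement restricts to an open surjection on $(A\x P^{\circ})\x_XZ$, and is
therefore a quotient map.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:top}]
Let $\Pi$ act on $L(A)$ by $(a\otimes w)\cdot v=a\otimes wv$. The action map
$L(A)\x_XW\to L(A)$ is continuous by Lemma \ref{L:key} with $Z=W$. Taking
$Z=\{x\}$ instead, we see that $A\x\Omega\to L(A)_x$ is a quotient map. So
the continuous bijection
$$\eta\colon A\to L(A)_x,\qquad a\mapsto a\otimes1,$$
has a continuous inverse, induced by the action $A\x\Omega\to A$. Every
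nonempty fiber of $L(A)$ is homeomorphic to $L(A)_x$ through the action of a
word. Thus $L(A)$ is a $\Pi$-space, and by Proposition \ref{P:action} it
defines a lifting stack.

Let $Y$ be a $\Pi$-space. A morphism $\varphi\colon A\to Y_x$ extends to the
continuous equivariant map $L(A)\to Y$ given by
$a\otimes w\mapsto\varphi(a)\cdot w$. The extension is unique, since
$a\otimes w=\eta(a)\cdot w$. So $L$ is left adjoint to $F_x$. The unit
$\eta$ is an isomorphism, so $L$ is fully faithful.

\step{Proof of} $(\mathbf{iv})\Rightarrow(\mathbf{i})$ {\em and of Theorem
\ref{T:top}.} In both cases $e$ is a quotient map, that is, $L(*)=X$. We
must show that the counit
$$\varepsilon\colon L(Y_x)\to Y,\qquad a\otimes w\mapsto a\cdot w,$$
is a homeomorphism. It is injective by the definition of $\sim$. The map
$$Y_x\x P\to Y\x_XP,\qquad(a,w)\mapsto(a\cdot w,w),$$
is a homeomorphism, with inverse $(y,w)\mapsto(y\cdot\bar w,w)$. It
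identifies $\varepsilon\circ\kappa$ with the projection $Y\x_XP\to Y$. This
projection is a quotient map, by Lemma \ref{L:key} with $A=*$ and $Z=Y$.
Hence $\varepsilon$ is a bijective quotient map.

\step{Proof of} $(\mathbf{i})\Rightarrow(\mathbf{ii})\Rightarrow(\mathbf{iii})$.
The first implication is trivial. For the second, note that $F_x$ takes the
morphism $\Y\to\X$ of ($\mathbf{iii}$) to an isomorphism.

\step{Proof of} $(\mathbf{iii})\Rightarrow(\mathbf{iv})$. By
($\mathbf{iii}$), the lifting map $L(*)\to X$ is a homeomorphism.
\end{proof}

\begin{rem}
If $A$ is weakly Hausdorff, the relation $\sim$ is closed. As
$\kappa\x\kappa$ is a quotient map, $L(A)$ is then weakly Hausdorff. So
Theorem \ref{T:main} remains true if, as is often done, the weak Hausdorff
axiom is made part of the definition of the site. With that convention it
applies to every pretopological stack.
\end{rem}

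For a subgroup $H\subseteq G$, give $H\backslash G$ the quotient topology.

\begin{cor}\label{C:subgroups}
Let $(\X,x)$ be as in Theorem \ref{T:main}. A subgroup $H\subseteq G$ is the
fundamental group of a pointed lifting stack if and only if $H\backslash G$
is totally path disconnected. There is a smallest such subgroup $G_0$, and it
is normal. The pointed lifting stack $\tilde\X=L(G/G_0)$ is {\bf universal}:
it has a unique pointed morphism to every other one.
\end{cor}

\begin{proof}
By Lemma \ref{L:stabilizer}, the subgroups in question are the stabilizers
of points in fibers over $x$. If $H$ is the stabilizer of $y\in Y_x$, then
$H\backslash G$ injects continuously in $Y_x$, so it is totally path
disconnected. Conversely, $G$ acts continuously on $H\backslash G$, because
$G\x G\to(H\backslash G)\x G$ is a quotient map. If $H\backslash G$ is
totally path disconnected, it is the fiber of $L(H\backslash G)$.

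The family of these subgroups contains $G$ and is stable under conjugation.
So its intersection $G_0$ is normal. A path in $G/G_0$ is constant in each
$H\backslash G$, hence constant. Universality follows from the adjunction,
since $G_0$ lies in every stabilizer.
\end{proof}

For a metrizable space, $G$ is the fundamental group with the quotient
topology used in \cite{BM}. In that case, every subgroup occurring in
\cite[Theorem 1.2]{BM} is thus realized by a map with the homotopy lifting
property for all compactly generated spaces.

\begin{cor}\label{C:strongcover}
Let $\X$ be strongly path connected. Then $F_x\colon\Cov_{\X}\to\GSet$ is
fully faithful. It is an equivalence if and only if some covering stack $\Y$
has a point $y$ with $\pi_1(\Y,y)=1$.
\end{cor}

\begin{proof}
Covering stacks have discrete fibers, so the first assertion follows from
Theorem \ref{T:main}. The condition is necessary, by Lemma
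\ref{L:stabilizer} applied to the covering stack with fiber $G$.

Suppose that it holds. We may assume that $y\in Y_x$. Its orbit $A$ is free,
and $L(A)$ is an open subspace of $L(Y_x)=Y$. So $L(A)\to X$ is a surjective
local homeomorphism. The left translations of the discrete set $A\cong G$
induce automorphisms of $L(A)$, which act simply transitively on the fibers.
Hence $L(A)$ is a torsor under $G$ with its discrete topology. For a $G$-set
$B$, the associated bundle $B\x_GL(A)$ is a covering stack with fiber $B$.
\end{proof}

\section{Covering stacks}\label{S:covering}

In this section $\X$ is connected and the chart $X$ is locally path
connected. No separation axiom is assumed.

\subsection{Small squares}

\begin{defn}
A {\bf square} at $r\in R$ is a word $\al\,r'\bar\be\,\bar r$, where
$r'\in R$, $\al$ is a path from $s(r)$ to $s(r')$, and $\be$ is a path from
$t(r)$ to $t(r')$. A property holds for {\bf all small squares} at $r$ if
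there are neighborhoods $M$ of $r$, $U$ of $s(r)$ and $V$ of $t(r)$ such that
it holds whenever $r'\in M$, $\al$ lies in $U$, and $\be$ lies in $V$.
\end{defn}

We consider the following condition.
\begin{itemize}
\item[$\mathbf{S.}$] For every $r\in R$, all small squares at $r$ are
trivial in $\Pi$.
\end{itemize}
For a space, presented with $R=X$, this is semilocal 1-connectedness. For the
classifying stack of a topological group, it says that the path component of
the identity is open.

By Lemma \ref{L:connected}.$\mathbf{i}$, the groupoid $\Pi$ is transitive. So
taking the fiber over $x$ is an equivalence from $\Pi$-sets to $G$-sets.

\begin{prop}\label{P:image}
The functor $F_x\colon\Cov_{\X}\to\GSet$ is fully faithful. A $G$-set is in
its essential image if and only if the corresponding $\Pi$-set $Y$ satisfies
the following conditions:
\begin{itemize}
\item[$\mathbf{C1.}$] Every $z\in X$ has a neighborhood whose loops at $z$ act
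trivially on $Y_z$.
\item[$\mathbf{C2.}$] For every $r\in R$ and $y\in Y_{s(r)}$, all small
squares at $r$ fix $y$.
\end{itemize}
If $R$ is locally path connected, then $\mathbf{C1}$ implies $\mathbf{C2}$.
\end{prop}

\begin{proof}
For $y\in Y_z$ and an open neighborhood $U$ of $z$, put
$$B(y,U)=\{y\cdot\al\mid\al\text{ is a path in $U$ starting at $z$}\}.$$
We recall the classical theory \cite[\S2.5]{Spanier}. If $Y\to X$ is a
covering map, then $\mathbf{C1}$ holds and the sets $B(y,U)$ form a
neighborhood basis at $y$. Conversely, if $\mathbf{C1}$ holds, these sets
define a topology for which $Y\to X$ is a covering map with the given action
of paths. Its sheets over a small path connected $U$ are the $B(y,U)$,
$y\in Y_z$. An equivariant map takes $B(y,U)$ into the corresponding set at
the image of $y$, so it is continuous. This proves full faithfulness.

Assume $\mathbf{C1}$. It remains to see when $Y\x_XR\to Y$ is continuous. The
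domain is a covering space of $R$, so it has the same topology in both sites.
Continuity at $(y,r)$ means that for every open neighborhood $V$ of $t(r)$
there are neighborhoods $U$ of $s(r)$ and $M$ of $r$ such that
\begin{equation}\label{Eq:cont}
y\cdot\al\,r'\in B(y\cdot r,V)
\end{equation}
for all $r'\in M$ and all paths $\al$ in $U$ from $s(r)$ to $s(r')$. It is
enough to consider arbitrarily small $V$ that are path connected and evenly
covered, and we may require $t(M)\subseteq V$. Then $B(y\cdot r,V)$ has exactly
one point over $t(r')$, namely $y\cdot r\be$, where $\be$ is any path in $V$
from $t(r)$ to $t(r')$. So (\ref{Eq:cont}) says that the square
$\al\,r'\bar\be\,\bar r$ fixes $y$. Continuity is therefore equivalent to
$\mathbf{C2}$.

Finally, let $R$ be locally path connected. Take $U$ and $V$ as in
$\mathbf{C1}$ for $s(r)$ and $t(r)$, and take $M$ path connected, with
$s(M)\subseteq U$ and $t(M)\subseteq V$. Given a square within these
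neighborhoods, join $r$ to $r'$ by a path $\rho$ in $M$. Then $\al$ acts as
$s\circ\rho$ and $\be$ acts as $t\circ\rho$. By $\mathbf{P3}$ the square acts
trivially.
\end{proof}

\begin{thm}\label{T:covering}
Let $(\X,x)$ be a pointed connected pretopological stack with a locally path
connected chart $X$. The following are equivalent:
\begin{itemize}
\item[$\mathbf{i.}$] $F_x\colon\Cov_{\X}\to\GSet$ is an equivalence of
categories.
\item[$\mathbf{ii.}$] $\X$ has a path connected covering stack with trivial
fundamental group.
\item[$\mathbf{iii.}$] Condition $\mathbf{S}$ holds.
\end{itemize}
These conditions imply that $G$ is discrete. The converse holds over $\Top$,
and over either site if $R$ is metrizable.
\end{thm}

\begin{proof}
By Lemma \ref{L:stabilizer}, ($\mathbf{ii}$) says that the free transitive
$G$-set is in the essential image of $F_x$. This follows from ($\mathbf{i}$).
It implies ($\mathbf{iii}$), because $\mathbf{C2}$ for this $G$-set is
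$\mathbf{S}$. If $\mathbf{S}$ holds, then every $G$-set satisfies
$\mathbf{C2}$. It also satisfies $\mathbf{C1}$, as we see by taking
$r=r'=1_z$ and $\be$ constant. So ($\mathbf{iii}$) implies ($\mathbf{i}$).

Under ($\mathbf{ii}$), the map $w\mapsto y\cdot w$ from $\Omega$ to the
discrete fiber is continuous, and the action is free. So every class is open
in $\Omega$, and $G$ is discrete.

Conversely, suppose that $G$ is discrete. If $R$ is metrizable, then so are
$X$ and $W$, and the two sites give the same $W$; so we may use ordinary
products and the compact-open topology. Fix $r$ and a word $w$ from $x$ to
$s(r)$. The class of $w\,\al\,r'\bar\be\,\bar r\,\bar w$ is a locally constant
function of $(\al,r',\be)$. It is trivial when $r'=r$ and both paths are
constant. The triples with $\al$ in $U$, $r'\in M$ and $\be$ in $V$ form basic
neighborhoods of that triple. This gives $\mathbf{S}$.
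\end{proof}

\begin{cor}
The conclusion of \cite[Theorem 18.19]{Noohi} holds for every connected
pretopological stack having a presentation in which $X$ and $R$ are locally
path connected and $X$ is semilocally 1-connected.
\end{cor}

\begin{proof}
Every $G$-set satisfies $\mathbf{C1}$, and hence $\mathbf{C2}$.
\end{proof}

This covers orbifolds, graphs of groups, and the stacks underlying algebraic
stacks of finite type over $\mathbb{C}$.

\subsection{Polish groupoids}

A map $s\colon R\to X$ is {\em locally cartesian} if every point of $R$ has an
open neighborhood of the form $U\x F$, with $U$ open in $X$, on which $s$ is
the projection \cite[Example 13.1]{Noohi}. The source map of an action
groupoid has this property, and so does that of an \'etale groupoid.

\begin{thm}\label{T:polish}
Let $\X=[X/R]$ be connected. Assume that $X$ and $R$ are Polish spaces, that
$X$ is locally path connected, and that $s$ is locally cartesian. Then exactly
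one of the following holds:
\begin{itemize}
\item[$\mathbf{i.}$] $G$ is countable, and $F_x\colon\Cov_{\X}\to\GSet$ is an
equivalence.
\item[$\mathbf{ii.}$] $G$ has cardinality $2^{\aleph_0}$, and $\X$ has no path
connected covering stack with trivial fundamental group.
\end{itemize}
\end{thm}

We first record a well-known consequence of three theorems in descriptive set
theory.

\begin{lem}\label{L:baire}
Suppose that an analytic equivalence relation on a nonempty Polish space has
fewer than $2^{\aleph_0}$ classes. Then some class is comeager in a nonempty
open set.
\end{lem}

\begin{proof}
Analytic sets have the Baire property \cite[21.6]{Kechris}. So if the
conclusion fails, all classes are meager. The space then has no isolated
points, and the relation is meager by the Kuratowski--Ulam theorem
\cite[8.41]{Kechris}. By Mycielski's theorem \cite[19.1]{Kechris}, there is a
Cantor set of pairwise inequivalent points.
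\end{proof}

\begin{proof}[Proof of Theorem \ref{T:polish}]
The spaces $W$ and $\Omega$ are Polish, so $|G|\leq2^{\aleph_0}$. If
$\mathbf{S}$ holds, then $G$ is a discrete quotient of $\Omega$, hence
countable. By Theorem \ref{T:covering}, it is enough to assume
$|G|<2^{\aleph_0}$ and prove $\mathbf{S}$.

The relation $[w]=[w']$ on $W$ is analytic. Indeed, the pairs of words that
differ by one application of $\mathbf{P1}$, $\mathbf{P2}$ or $\mathbf{P3}$ form
a continuous image of a Polish space, since homotopies and paths in $R$ range
over Polish spaces. Analytic relations are stable under inversion,
composition and countable unions.

\step{Small loops.} This step is Pawlikowski's argument \cite{Paw}. Suppose
that there are loops $\ell_n$ at a point $z$, with diameters tending to $0$,
such that $[\ell_n]\neq1$. For $a\in\{0,1\}^{\bbN}$, let $\ell^a$ be the loop
which, on the interval $[1-2^{-n},1-2^{-n-1}]$, runs through $\ell_n$ if
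$a_n=1$ and is constant otherwise. The map $a\mapsto\ell^a$ is continuous. By
Lemma \ref{L:baire}, the class $[\ell^a]$ is constant on a set $C$ that is
comeager in some cylinder. For large $n$, changing the $n$th coordinate is a
homeomorphism of this cylinder. So $C$ contains two sequences that differ only
in that coordinate. Their classes are of the form $g[\ell_n]h$ and $gh$, which
is a contradiction.

Hence every point has a path connected open neighborhood in which all loops
are trivial in $\Pi$. Call such a set {\em simple}.

\step{Arrows near a unit.} Let $U$ be a simple neighborhood of $z$. We claim
that every arrow close enough to $1_z$ has the same class as a path in $U$.
The proof adapts that of Pettis's theorem on topological groups.

For $u\in U$, let $d_u\in\Pi$ be the class of any path in $U$ from $z$ to $u$.
On the arrows with both ends in $U$, define
$$c(r)=d_{s(r)}\,[r]\,d_{t(r)}^{-1}\in\Pi(z,z).$$
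This map is multiplicative, and by $\mathbf{P3}$ it is constant along paths of
such arrows. We have to show that $c=1$ near $1_z$.

Choose a product neighborhood $U'\x F$ of $1_z$ within the domain of $c$, with
$U'$ path connected. Then $c(u,f)$ depends only on $f$. The space $F$ is
Polish, being homeomorphic to an open subset of $s^{-1}(z)$. For arrows $r$ and
$r'$ with source $z$, we have $c(r)=c(r')$ if and only if $[r\be]=[r']$ for some
path $\be$ in $U$. This is an analytic condition. By Lemma \ref{L:baire}, there
are a nonempty open set $F'\subseteq F$ and a comeager subset $C\subseteq F'$
such that $c$ has a constant value $g$ on $U'\x C$.

Fix $f\in F'$. If $r\colon u\to u'$ is close enough to $1_z$, then $u,u'\in U'$,
and by continuity the composite $r\cdot(u',f)$ lies in $\{u\}\x F'$. Left
multiplication by $r$ is a homeomorphism $s^{-1}(u')\to s^{-1}(u)$. Thus
$$(\{u\}\x F')\ \cap\ r\cdot(\{u'\}\x F')$$
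is a nonempty open subset of the Polish space $s^{-1}(u)$. Both $\{u\}\x C$ and
$r\cdot(\{u'\}\x C)$ are comeager in it, so they meet. Evaluating $c$ at a
common point gives $g=c(r)g$. This proves the claim.

\step{Arbitrary arrows.} Let $r\in R$, and let $V$ be a simple neighborhood of
$z=t(r)$. Choose a continuous section $b$ of $s$ on a neighborhood $U$ of
$s(r)$, with $b(s(r))=r$ and $t(b(U))\subseteq V$. For $r'$ near $r$, the arrow
$q=b(s(r'))^{-1}\cdot r'$ is near $1_z$, so it has the class of a path in $V$.
For a path $\al$ in $U$ from $s(r)$ to $s(r')$, the relation $\mathbf{P3}$
applied to $b\circ\al$ gives
$$[\al\,r']=[r]\,[t\circ b\circ\al]\,[q].$$
As $V$ is simple, the right hand side equals $[r\be]$ for every path $\be$ in
$V$ from $z$ to $t(r')$. So all small squares at $r$ are trivial.
\end{proof}

\section{Uniformization}\label{S:uniformization}

In this section we decide when the inertia groups can be removed by passing to
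a lifting stack or a covering stack. If $\X$ is path connected, a normal
subgroup $N\subseteq G$ determines by conjugation a subgroup
$N_z\subseteq\Pi(z,z)$ for every $z\in X$. A pretopological stack is a
{\em quasitopological space}, that is, a sheaf of sets, if and only if all its
inertia groups are trivial \cite[Proposition 7.9]{Noohi}.

\begin{thm}\label{T:quasi}
Let $\X$ be a path connected pretopological stack over $\kTop$ with a weakly
Hausdorff chart, and let $G_0$ and $\tilde\X$ be as in Corollary
\ref{C:subgroups}. The following are equivalent:
\begin{itemize}
\item[$\mathbf{i.}$] The map $I_z\to\Pi(z,z)/(G_0)_z$ is injective for every $z$.
\item[$\mathbf{ii.}$] $\tilde\X$ is a quasitopological space.
\item[$\mathbf{iii.}$] Some nonempty lifting stack is a quasitopological space.
\end{itemize}
\end{thm}

\begin{proof}
A nonempty lifting stack has a point over every $z$. The stabilizer of such a
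point contains $(G_0)_z$, with equality for $\tilde\X$. Apply Lemma
\ref{L:stabilizer}.
\end{proof}

To obtain a topological space, one has to control all the arrows in a
neighborhood, and not only the inertia groups.

\begin{thm}\label{T:discrete}
A connected locally path connected pretopological stack is the quotient stack
of a discrete group acting on a space if and only if there are an \'etale chart
$X$ and a normal subgroup $N\subseteq G$ with the following property.
\begin{itemize}
\item[$\mathbf{U.}$] The chart $X$ is covered by path connected open sets $U$
such that, for every arrow $r$ with both ends in $U$ and every path $\al$ in
$U$ from $t(r)$ to $s(r)$, we have $[r\al]\in N_{s(r)}$ if and only if $r$ is a
unit.
\end{itemize}
In that case the group can be taken to be $G/N$.
\end{thm}

\begin{proof}
Every \'etale chart of $\X$ is locally path connected
\cite[Lemma 18.9]{Noohi}, and then so is $R$.

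Suppose that $\X=[X/\Gamma]$ with $\Gamma$ discrete. Sending paths to $1$ and
the arrow $(z,g)$ to $g$ defines a functor $\Pi\to\Gamma$. The kernel $N$ of
$G\to\Gamma$ satisfies $\mathbf{U}$.

Conversely, assume $\mathbf{U}$. Let $\Gamma=G/N$, with the discrete topology,
and let $Y$ be the $\Pi$-set with fiber $\Gamma$. The stabilizer of a point of
$Y_z$ is $N_z$. Taking $r$ to be a unit, we see that $\mathbf{C1}$ holds. By
Proposition \ref{P:image}, $Y$ defines a covering stack $\Y$. Left translations
make it a $\Gamma$-torsor over $\X$.

Let $B=B(y,U)$ be a sheet over one of the sets $U$. Suppose that $y_1\cdot r=y_2$
with $y_1,y_2\in B$. For a path $\al$ in $U$ from $t(r)$ to $s(r)$ we have
$y_2\cdot\al=y_1$. So $[r\al]\in N_{s(r)}$, and $r$ is a unit. The \'etale
groupoid $[Y\x_XR\rightrightarrows Y]$ thus restricts to the unit groupoid on $B$,
which means that $B\to\Y$ is an open embedding. Being covered by open substacks
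that are spaces, $\Y$ is a space \cite[Corollary 6.2]{Noohi}. Since $\Y\to\X$ is
a $\Gamma$-torsor, $\X\cong[\Y/\Gamma]$.
\end{proof}

For a Deligne-Mumford stack, we can choose $U$ around $z$ so that the groupoid
over $U$ comes from an action of $I_z$ fixing $z$. By $\mathbf{P3}$, condition
$\mathbf{U}$ then says that the loops in $U$ lie in $N$ and that $I_z$ injects in
$\Pi(z,z)/N_z$. In the semilocally 1-connected case we may take $N=1$, and we
recover the criterion of \cite[Theorem 18.24]{Noohi}.

\section{Examples}\label{S:examples}

\subsection{The condition on arrows is needed}

\begin{ex}\label{E:BG}
Let $K$ be a topological group and $\X=\B K$. The chart is a point, and the
source map $K\to*$ is cartesian. So $\B K$ satisfies the hypotheses of
\cite[Theorem 18.19]{Noohi} when the local fibrations are the local Serre
fibrations, the local Hurewicz fibrations or the locally cartesian maps. Its
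fundamental group is the group of path components of $K$. Its covering stacks
are the discrete sets with a continuous action of $K$.

Take $K=\bbZ_p$. Then $G=\bbZ_p$, but every orbit in the fiber of a covering
stack is finite. So $F_x\colon\Cov_{\X}\to\GSet$ is not essentially surjective,
and there is no universal cover. Theorem \ref{T:main} does apply, and the
universal lifting stack is $*\to\B\bbZ_p$.

The proof in \cite{Noohi} identifies canonically the fibers obtained from two
factorizations of a map $V\to\X$ through path connected spaces. The
identification can, however, depend on the point of $V$, and need not be locally
constant. This happens for the tautological automorphism of $K\to*\to\B K$.
\end{ex}

\begin{ex}\label{E:RQ}
The failure need not come from inertia. Let $\bbQ$, with its subspace topology,
act on $\bbR$ by translations. Since paths in $\bbQ$ are constant, there is a
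functor $\Pi\to\bbQ$ that kills paths and sends $(u,q)$ to $q$. It is nonzero on
arbitrarily small squares at $1_0$. So $\mathbf{S}$ fails for $[\bbR/\bbQ]$.
\end{ex}

\subsection{The hypotheses of Theorem \ref{T:polish}}

\begin{ex}
With $\bbQ$ as above, $\B\bbQ$ has a countable fundamental group and does not
satisfy $\mathbf{S}$. So we cannot replace `Polish' by `separable metrizable'.

Nor can we replace `locally cartesian' by `open'. Let $X=I$ and
$$R=(I\x\{0\})\ \cup\ \big\{(u,\,u+|\sin(1/u)|)\ \big|\ 0<u\leq1\big\}
\subseteq\bbR^2,$$
with $s=t$ the first projection. This is a bundle of groups with unit section
$I\x\{0\}$, trivial over $0$ and of order two elsewhere. Multiplication is
continuous over $0$, since the height of a product is at most the larger of the
heights of its factors. The space $R$ is a $G_{\delta}$ subset of the plane, and
$s$ is open. The non-unit arrows form a single path component, so
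$G\cong\bbZ/2$. They accumulate at $1_0$, so $\mathbf{S}$ fails.

We do not know whether it would suffice for $s$ to be a local Hurewicz fibration.
\end{ex}

\subsection{Covering spaces that no group classifies}

The last example uses coverings that are not overlays, a phenomenon discovered by
Fox \cite{Fox}.

\begin{ex}\label{E:warsaw}
Let $X$ be the Warsaw circle. It consists of the segment $J=\{0\}\x[-1,1]$, the
graph $S$ of $\sin(1/u)$ for $0<u\leq1$, and an arc joining $(0,-1)$ to the free
end of $S$. Collapsing $J\cup S$ gives a map $X\to S^1$. Let $Y$ be the pull-back
of $\bbR\to S^1$. Its path components $C_n$, $n\in\bbZ$, map bijectively to $X$,
and can be numbered so that the copy of $S$ in $C_n$ accumulates on the copy of
$J$ in $C_{n+1}$. The subspace $Y'=\bigcup_{n\leq0}C_n$ is open and is not closed.

We claim that $Y'\to X$ is a covering map. This is clear away from $J$. A point of
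$J$ has an open neighborhood $U$ such that $U\cap S$ is a disjoint union of sets
$D_1,D_2,\dots$, each open and closed in $U$, and such that
$$Y|_U=U\x\bbZ,\qquad Y'|_U=(U\x\bbZ_{\leq0})\cup\big((U\cap S)\x\{1\}\big).$$
Define a bijection $U\x\bbZ_{\leq0}\to Y'|_U$ by
$$(u,n)\mapsto
\begin{cases}
(u,1)&\text{if $u\in D_k$ and $n=-k$,}\\
(u,n+1)&\text{if $u\in D_k$ and $n<-k$,}\\
(u,n)&\text{otherwise.}
\end{cases}$$
Each sheet is altered over only finitely many $D_k$, so the map is continuous. Both
sides are \'etale over $U$, so it is a homeomorphism. This proves the claim.

Binary coproducts in $\Cov_X$ are disjoint unions. Since $Y'$ is not closed, the
monomorphism $Y'\to Y$ has no complement. In the category of continuous actions of
a topological group on sets, every subobject has a complement. Hence $\Cov_X$ is
not equivalent to any such category.
\end{ex}

\begin{thebibliography}{99}

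\bibitem{Biss} D. K. Biss, \emph{The topological fundamental group and generalized
covering spaces}, Topology Appl. \textbf{124} (2002), 355--371; retracted.

\bibitem{Brazas} J. Brazas, \emph{The topological fundamental group and free
topological groups}, Topology Appl. \textbf{158} (2011), 779--802.

\bibitem{Semi} J. Brazas, \emph{Semicoverings: a generalization of covering space
theory}, Homology Homotopy Appl. \textbf{14} (2012), 33--63.

\bibitem{BM} J. Brazas and A. Mitra, \emph{On maps with continuous path lifting},
arXiv:2006.03667.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem{CHP} G. R. Conner, W. Herfort and P. Pave\v{s}i\'c, \emph{Geometry of
compact lifting spaces}, arXiv:1901.02108.

\bibitem{CP} G. R. Conner and P. Pave\v{s}i\'c, \emph{General theory of lifting
spaces}, arXiv:2008.11267.

\bibitem{tD} T. tom Dieck, \emph{Algebraic topology}, European Mathematical
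Society, 2008.

\bibitem{FG} H. Fischer and J. D. Garcia, \emph{Fibrations, unique path lifting,
and continuous monodromy}, arXiv:1902.00081.

\bibitem{Fox} R. H. Fox, \emph{Shape theory and covering spaces}, Topology
Conference, Lecture Notes in Math. 375, Springer, 1974.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory},
Springer, 1995.

\bibitem{Mrcun} J. Mr\v{c}un, \emph{Stability and invariants of Hilsum--Skandalis
maps}, arXiv:math/0506484.

\bibitem{Noohi} B. Noohi, \emph{Foundations of topological stacks I},
arXiv:math/0503247.

\bibitem{Slice} B. Noohi, \emph{Fundamental groups of topological stacks with
slice property}, arXiv:0710.2615.

\bibitem{Paw} J. Pawlikowski, \emph{The fundamental group of a compact metric
space}, Proc. Amer. Math. Soc. \textbf{126} (1998), 3083--3087.

\bibitem{Shelah} S. Shelah, \emph{Can the fundamental (homotopy) group of a space
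be the rationals?}, Proc. Amer. Math. Soc. \textbf{103} (1988), 627--632.

\bibitem{Spanier} E. H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\end{thebibliography}

\end{document}
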